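\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathfrak{v}}

\title[Newton-Okounkov polyhedra without canonical bases]{Newton-Okounkov polyhedra for character varieties and configuration spaces without canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Manon's theorem that the free group character varieties and configuration spaces of a connected reductive group have polyhedral Newton-Okounkov bodies. The valuation is the leading exponent after one substitution, and polyhedrality follows from the Frobenius trace on a polynomial ring and a lemma of Thurston on integer norms.
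\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A valuation of maximal rank turns a commutative domain into a semigroup of lattice points. The cone spanned by this semigroup, or a slice of it in the graded case, is a Newton-Okounkov body \cite{Ok}, \cite{LM}, \cite{KK}. Such valuations are easy to write down, but their bodies need not be polyhedral. The best case is that the semigroup consists of all lattice points of a rational polyhedral cone. These points then index a basis of the algebra, and one obtains a normal toric degeneration.

Manon \cite{M} showed that this case occurs for two families of spaces attached to a connected complex reductive group $G$. The first is the character variety $\mathcal{X}(F_g,G)$ of the free group $F_g$, whose coordinate ring is the algebra $\C[G^g]^G$ of invariants under simultaneous conjugation. His argument rests on Lusztig's canonical basis \cite{Lu} and on the tensor product inequalities of Berenstein and Zelevinsky \cite{BZ}. We prove his theorems without either.

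Graphs are finite and connected, and may have loops and multiple edges. We write $R(w_0)$ for the set of reduced words of the longest element of the Weyl group.

\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{character}
Suppose we are given:
\begin{enumerate}
\item a leafless trivalent graph $\Gamma$ whose first Betti number is $g$;
\item total orders on its edge set and its vertex set;
\item a spanning tree $\tree$ of $\Gamma$;
\item a direction for every edge outside $\tree$;
\item a word $\bi(v)\in R(w_0)$ for every vertex $v$.
\end{enumerate}
These determine a valuation $\val_{\bi,\Gamma}$ of maximal rank on $\C[\mathcal{X}(F_g,G)]$. Its Newton-Okounkov body $C_{\bi}(\Gamma)$ is a rational convex polyhedral cone, and every lattice point of this cone is a value.
\end{theorem}

The second family consists of the configuration spaces $P_{\vec\lambda}(G)$, the GIT quotients of products of $n$ flag varieties polarized by dominant weights $\vec\lambda=(\lambda_1,\ldots,\lambda_n)$. Their projective coordinate rings are
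\[
\C[P_{\vec\lambda}(G)]=\bigoplus_{m\geq0}\big(V(m\lambda_1^*)\otimes\cdots\otimes V(m\lambda_n^*)\big)^G .
\]
Each summand lies in the coordinate ring $\C[P_n(G)]=\C[(G/U_+)^n]^G$ of the affine configuration space, where $U_+$ is a maximal unipotent subgroup.

\begin{theorem}[{\cite[Theorem 1.2]{M}}]\label{configuration}
Suppose we are given:
\begin{enumerate}
\item a trivalent tree $\tree$ with $n\geq3$ ordered leaves;
\item total orders on its inner edges and its inner vertices;
\item a word $\bi(v)\in R(w_0)$ for every inner vertex $v$.
\end{enumerate}
These determine valuations of maximal rank on $\C[P_n(G)]$ and on each $\C[P_{\vec\lambda}(G)]$, whose values are all the lattice points of rational polyhedral cones. The Newton-Okounkov body of $P_{\vec\lambda}(G)$ is a rational polytope $C_{\bi}(\tree,\vec\lambda^*)$, and its lattice points index a basis of $(V(\lambda_1^*)\otimes\cdots\otimes V(\lambda_n^*))^G$.
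\end{theorem}

Our polyhedra are those of \cite{M}, after the explicit unimodular change of coordinates in Section \ref{same}. We also recover the application given there.

\begin{theorem}[{\cite[Theorem 1.3]{M}}]\label{CM}
The algebras $\C[\mathcal{X}(F_g,G)]$, $\C[P_n(G)]$ and $\C[P_{\vec\lambda}(G)]$ are Cohen-Macaulay.
\end{theorem}

\subsection{Methods}

The proof in \cite{M} composes a sequence of filtrations, obtained from horospherical contraction and branching algebras, to reduce to the space $P_3(G)$. It then uses the dual canonical basis, the good basis property, the string parametrization of the basis, and the inequalities of \cite{BZ}. The only representation theory we use is the textbook material of Section \ref{reptheory}.

In Section \ref{step1} we replace the filtrations with a single embedding into a Laurent polynomial ring, and take leading exponents. This is automatically a valuation. The Peter-Weyl theorem expresses its values in terms of a semigroup $\Sigma\subset\Z^{N+2r}$ at each vertex, where $N$ and $r$ are the numbers of positive and simple roots. This semigroup records which leading exponents are possible for a polynomial in $N$ variables that satisfies $2r$ degree bounds.

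The difficulty is to show that $\Sigma$ is cut out by finitely many linear inequalities, which we do in Section \ref{step2}. Let $\delta$ be the point whose first $N$ coordinates are $1$ and whose other coordinates are $2$, and put
\[
h(x)=\min\{n\in\Z \mid x+n\delta\in\Sigma\}.
\]
This function is subadditive, and $\Sigma=\{h\leq0\}$. Modulo a large prime $p$, the Frobenius trace divides the leading exponent and all the degrees by $p$ at once, up to a shift. This forces $h$ to be homogeneous. A homogeneous subadditive function with integer values is the maximum of finitely many linear forms, so polyhedrality and saturation are proved together.

\subsection{Remarks}

The reduction to trivalent vertices is Manon's. It uses the spin network decomposition (see \cite{Ba}), and Lemma \ref{edge} is an explicit form of Popov's contraction \cite{Po} of $\C[G]$. Lemma \ref{vertex} is the classical description of multiplicity spaces from \cite{PRV}. Toric degenerations from canonical bases go back to Caldero \cite{C} and Alexeev and Brion \cite{AB}. For character varieties they are used again by Lawton and Manon \cite{LaM} and in the recent work of Su \cite{Su}. Parametrizations of canonical bases are realized as valuations in \cite{K}, \cite{FN} and \cite{FFL}. The formula in Lemma \ref{string} is a form of Morier-Genoud's relation between string and Lusztig parameters \cite{MG}.

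Frobenius splitting was introduced by Mehta and Ramanathan \cite{MR}, and Mathieu applied it to tensor products \cite{Mat}. The idea of combining the trace with a polynomial whose leading term is the product of the variables is taken from Knutson \cite{Kn}, who finds such polynomials on Schubert cells. The result closest to our finiteness argument is the theorem of Datta, Schwede and Tucker \cite{DST} that split-$F$-regular monoid algebras are finitely generated. They work in a fixed characteristic, with a divisibility condition like the one in Lemma \ref{divide}, and use Diophantine approximation. We use instead a lemma of Thurston \cite{Th} (see also \cite{dlS}), which lets us return to characteristic zero. We prove all of these lemmas below. Our contribution is to combine them into a direct proof of Theorem \ref{cone}.

The argument does not list the defining inequalities, and the theorems above do not ask for them. Since the polyhedra are the same, the list in terms of $\bi$-trails in \cite{BZ} still describes them.

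\section{Background on representation theory}\label{reptheory}

Fix a maximal torus $T\subset G$ with character lattice $\Lambda$, and opposite maximal unipotent subgroups $U_\pm$. We write $t^\lambda$ for the value of $\lambda\in\Lambda$ at $t\in T$. Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, $H_1,\ldots,H_r$ the simple coroots, and $2\rho$ the sum of the $N$ positive roots. Choose Chevalley root vectors $X_\beta,Y_\beta$ of weights $\beta,-\beta$ for each positive root $\beta$. Put $X_i=X_{\alpha_i}$, $Y_i=Y_{\alpha_i}$ and $y_\beta(s)=\exp(sY_\beta)$. A dot over an element of the Weyl group denotes a representative in $G$.

Set $\lambda^*=-w_0\lambda$. For dominant $\lambda$, let $V(\lambda)$ be the irreducible module with highest weight vector $b_\lambda$, so that $V(\lambda)^*\cong V(\lambda^*)$. Beyond basic highest weight theory we use three facts.

\begin{itemize}
\item[(R1)] We have $\C[G]=\bigoplus_\lambda\C[G]_\lambda$, where $\C[G]_\lambda\cong V(\lambda)^*\otimes V(\lambda)$ is spanned by the matrix coefficients $g\mapsto\xi(gx)$ of $V(\lambda)$ \cite[Theorem 4.2.7]{GW}.
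\item[(R2)] For any ordering $\beta_1,\ldots,\beta_N$ of the positive roots, the map $z\mapsto y_{\beta_1}(z_1)\cdots y_{\beta_N}(z_N)$ is an isomorphism of varieties $\C^N\to U_-$. The change of coordinates between two orderings has rational coefficients \cite[\S3]{St}, \cite[8.2.1]{Sp}.
\item[(R3)] Over the enveloping algebra $\mathcal{U}$ of $\mathrm{Lie}(U_-)$, the vector $b_\lambda$ generates $V(\lambda)$, and its annihilator is $\sum_i\mathcal{U}Y_i^{\lambda(H_i)+1}$ \cite[21.4]{Hu}.
\end{itemize}

A word $\bi=(i_1,\ldots,i_N)\in R(w_0)$ orders the positive roots by $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. We write $u_{\bi}(z)$ for the corresponding product in (R2), and use it to identify $\C[U_-]$ with $\C[z_1,\ldots,z_N]$. Call $f\in\C[U_-]$ \emph{homogeneous of weight} $\beta$ if $f(t^{-1}ut)=t^\beta f(u)$. The monomial $z^c$ has weight $\sum c_k\beta_k$, so each weight has only finitely many monomials. For $1\leq i\leq r$ define
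\[
d_i(f)=\deg_s f(u\,y_{\alpha_i}(s)),\qquad d_{r+i}(f)=\deg_s f(y_{\alpha_i}(s)\,u),
\]
where the degrees are taken in $\C[U_-][s]$ and $\deg 0=-\infty$.

Let $\mathcal{O}(\lambda)$ be the space of functions $g\mapsto\xi(gb_\lambda)$ on $G$, for $\xi\in V(\lambda)^*$. It is isomorphic to $V(\lambda)^*$ under left translation, and (R1) gives $\C[G/U_+]=\bigoplus_\lambda\mathcal{O}(\lambda)$. Restriction to $U_-$ is an isomorphism
\begin{equation}\label{restrict}
\mathcal{O}(\lambda)\cong\{f\in\C[U_-]\mid d_i(f)\leq\lambda(H_i)\text{ for }1\leq i\leq r\}.
\end{equation}
This is the dual of (R3). Indeed, let $\mathcal{U}$ act by differentiating right translations. A function $f$ is determined by the functional $Y\mapsto(Yf)(1)$ on $\mathcal{U}$, and this functional kills $\mathcal{U}Y_i^{n+1}$ exactly when $d_i(f)\leq n$.

\section{Background on valuations and Newton-Okounkov bodies}\label{background}

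Order $\Z^M$ lexicographically. A \emph{valuation} on a finitely generated complex domain $A$ is a map $\val:A\setminus\{0\}\to\Z^M$ which vanishes on constants and satisfies $\val(ff')=\val(f)+\val(f')$ and $\val(f+f')\preceq\max(\val(f),\val(f'))$. For a subspace $Z$, we write $\val(Z)$ for the set of values of its nonzero elements. The valuation has \emph{maximal rank} if $\val(A)$ generates a group of rank $\dim A$. Its \emph{Newton-Okounkov body} is the convex cone spanned by $\val(A)$. For a projective coordinate ring, one coordinate of $\val$ records the degree, and the body is the slice of this cone in degree $1$.

From now on an unadorned $\val$ denotes the largest exponent occurring in a Laurent polynomial. This is a valuation, with the following properties.

\begin{itemize}
\item[(V1)] If $Z$ is finite dimensional, any choice of one element of $Z$ for each value in $\val(Z)$ is a basis. This is Gaussian elimination.
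\item[(V2)] If $Z,Z'$ are finite dimensional and involve disjoint sets of variables, then $\val(Z\otimes Z')=\val(Z)\times\val(Z')$. To see this, multiply the bases from (V1).
\item[(V3)] Elements with linearly independent values are algebraically independent, because distinct monomials in them have distinct values.
\end{itemize}

We identify $\Lambda$ with $\Z^{\dim T}$ by a basis of cocharacters whose first member is positive on the positive roots. Every positive root is then lexicographically positive. (Comparing the numbers $\lambda(H_i)$ lexicographically, as in \cite[\S4.1]{M}, does not ensure this, since $\alpha_2(H_1)=-1$ for $SL_3$.)

\section{Valuations from graphs}\label{step1}

We treat both families of spaces together. We define the valuation and express its values in terms of one semigroup for each vertex.

\subsection{The algebra of a graph}

Let $\Gamma$ be the graph of Theorem \ref{character} or the tree of Theorem \ref{configuration}. Let $E$ be its set of edges and $V^o$ its set of trivalent vertices. Leaf edges are placed first in the order on $E$, in the order of the leaves, and are directed towards the leaves. Any edge still lacking a direction points to its larger endpoint. A \emph{half-edge} is an end of an edge at a vertex in $V^o$. We name the half-edges at $v$ as $v1,v2,v3$, following the order on $E$, with the tail of a loop before its head.

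A \emph{gauge transformation} is a tuple $(k_v)$ with $k_v\in G$ for $v\in V^o$ and $k_v\in U_+$ for leaves $v$. It acts on $G^E$ by $g_e\mapsto k_vg_ek_{v'}^{-1}$, where $e$ runs from $v$ to $v'$. Let $A_\Gamma\subset\C[G^E]$ be the algebra of invariants.

Consider the slice of $G^E$ on which $g_e=1$ for all edges of $\tree$ joining two vertices of $V^o$. Fix a root in $V^o$ and solve for the $k_v$ outwards along $\tree$. This moves any point into the slice, by a gauge transformation depending regularly on the point. A gauge transformation keeps a point of the slice in the slice exactly when it is constant on $V^o$. Restriction to the slice therefore identifies $A_\Gamma$ with $\C[\mathcal{X}(F_g,G)]$ in the first case, and with $\C[P_n(G)]$ in the second.

\subsection{Edges and vertices}

\begin{lemma}\label{edge}
For $\phi\in\C[G]_\lambda$, $p,q\in G$ and $t\in T$ we have
\[
\phi(p\,t\,\dot w_0\,q^{-1})=t^\lambda\bar\phi(p,q)+\sum_\mu t^\mu\phi_\mu(p,q),
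\]
where each $\lambda-\mu$ is a nonempty sum of positive roots. The map $\phi\mapsto\bar\phi$ is a $G\times G$-isomorphism from $\C[G]_\lambda$ to $\mathcal{O}(\lambda)\otimes\mathcal{O}(\lambda^*)$.
\end{lemma}

\begin{proof}
Take $\phi(g)=\xi(gx)$, and expand the operator $t$ over the weight spaces of $V(\lambda)$. The projection to the highest one is $b_\lambda\otimes b'$, with $b'$ a lowest weight vector of $V(\lambda)^*$. Hence $\bar\phi(p,q)=\xi(pb_\lambda)\cdot(q\dot w_0^{-1}b')(x)$. The claim follows because $\dot w_0^{-1}b'$ is a highest weight vector of $V(\lambda)^*$.
\end{proof}

For any $\lambda_1,\lambda_2,\lambda_3\in\Lambda$, let $W(\lambda_1,\lambda_2,\lambda_3)$ be the space of homogeneous $f\in\C[U_-]$ of weight $\lambda_1+\lambda_2-\lambda_3^*$ such that
\begin{equation}\label{bounds}
d_i(f)\leq\lambda_1(H_i),\qquad d_{r+i}(f)\leq\lambda_2(H_i)\qquad(1\leq i\leq r).
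\end{equation}

\begin{lemma}\label{vertex}
This space is zero unless all three weights are dominant. If they are, then $F\mapsto F(\,\cdot\,,1,\dot w_0)$ is an isomorphism
\[
\big(\mathcal{O}(\lambda_1)\otimes\mathcal{O}(\lambda_2)\otimes\mathcal{O}(\lambda_3)\big)^G\to W(\lambda_1,\lambda_2,\lambda_3).
\]
\end{lemma}

\begin{proof}
A nonzero function has nonnegative degrees, so we may assume that $\lambda_1$ and $\lambda_2$ are dominant. Restrict $Z=\mathcal{O}(\lambda_1)\otimes\mathcal{O}(\lambda_2)$ to $U_-\times U_-$. By \eqref{restrict}, its $U_-$-invariant elements are exactly the functions $\Phi(u,u')=f(u'^{-1}u)$ with $f$ satisfying \eqref{bounds}. For $t\in T$,
\[
(t\Phi)(u,1)=\Phi(t^{-1}u,t^{-1})=t^{-\lambda_1-\lambda_2}f(t^{-1}ut).
\]
So $W(\lambda_1,\lambda_2,\lambda_3)$ is the space of lowest weight vectors of weight $w_0\lambda_3$ in $Z$. This is zero unless $\lambda_3$ is dominant. In that case it is identified with $\mathrm{Hom}_G(V(\lambda_3),Z)=(Z\otimes\mathcal{O}(\lambda_3))^G$ by evaluation at $\dot w_0b_{\lambda_3}$, that is, by setting the third argument equal to $\dot w_0$.
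\end{proof}

\begin{definition}\label{sigma}
For $\bi\in R(w_0)$, let $\Sigma_{\bi}$ be the set of $(c,m)\in\Z^N\times\Z^{2r}$ for which some nonzero homogeneous $f\in\C[z_1,\ldots,z_N]$ has $\val(f)=c$ and $d_j(f)\leq m_j$ for all $j$.
\end{definition}

\subsection{The valuation}

Take variables $t_e\in T$ for $e\in E$ and $z_v\in\C^N$ for $v\in V^o$. Attach to the half-edges at $v$ the group elements
\[
(p_{v1},p_{v2},p_{v3})=(u_{\bi(v)}(z_v),\,1,\,\dot w_0),
\]
and substitute
\[
g_e=\begin{cases}
p_a\,t_e\,\dot w_0\,p_b^{-1}&\text{if $e$ is an inner edge with tail $a$ and head $b$,}\\
p_a\,t_e&\text{if $e$ is a leaf edge with tail $a$.}
\end{cases}
\]
This is a homomorphism $\Psi$ from $A_\Gamma$ to the Laurent polynomial ring with monomials $t^\lambda z^c$, where $(\lambda,c)\in\Lambda^E\times(\Z^N)^{V^o}$. Order this lattice lexicographically, edges before vertices, and set
\[
\val_{\bi,\Gamma}(f)=\val(\Psi f).
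\]

Given $\lambda\in\Lambda^E$, label the tail of each edge $e$ by $\lambda_e$ and its head by $\lambda_e^*$. Let $L$ be the lattice of those $(\lambda,c)$ which satisfy
\begin{equation}\label{lattice}
\sum_kc_{v,k}\beta_{v,k}=\lambda_{v1}+\lambda_{v2}-\lambda_{v3}^*\qquad(v\in V^o),
\end{equation}
where the $\beta_{v,k}$ are the positive roots in the order given by $\bi(v)$. Define linear maps $\pi_v:L\to\Z^{N+2r}$ by
\[
\pi_v(\lambda,c)=\big(c_v,\ (\lambda_{v1}(H_i))_i,\ (\lambda_{v2}(H_i))_i\big).
\]

\begin{proposition}\label{values}
The map $\Psi$ embeds $A_\Gamma$ in the group algebra $\C[L]$. Thus $\val_{\bi,\Gamma}$ is a valuation. Its set of values is
\[
S_\Gamma=\{x\in L\mid\pi_v(x)\in\Sigma_{\bi(v)}\text{ for all }v\in V^o\}.
\]
\end{proposition}

\begin{proof}
By (R1), $A_\Gamma=\bigoplus A_\lambda$ over the labellings $\lambda$ of $E$ by dominant weights. Here $A_\lambda$ is the space of $G^{V^o}$-invariants in the tensor product of the spaces $\C[G]_{\lambda_e}$ for inner edges and $\mathcal{O}(\lambda_e)$ for leaf edges. Apply Lemma \ref{edge} to each inner edge, group the factors by vertices, and apply Lemma \ref{vertex}. For $f\in A_\lambda$ this gives
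\begin{equation}\label{expansion}
\Psi f=t^\lambda\bar f(z)+\sum_{\mu\neq\lambda}t^\mu f_\mu(z),
\end{equation}
where every $\lambda_e-\mu_e$ is a possibly empty sum of positive roots, and $f\mapsto\bar f$ is an isomorphism
\[
A_\lambda\cong\bigotimes_{v\in V^o}W(\lambda_{v1},\lambda_{v2},\lambda_{v3}).
\]
In particular $\mu\prec\lambda$ in \eqref{expansion}. For an arbitrary nonzero $f$, the leading term of $\Psi f$ therefore comes from the nonzero component of $f$ with the largest $\lambda$. So $\Psi$ is injective. By (V2), the values are the pairs $(\lambda,c)$ with $c_v\in\val(W(\lambda_{v1},\lambda_{v2},\lambda_{v3}))$ for all $v$; this condition forces $\lambda$ to be dominant, by Lemma \ref{vertex}. The condition at $v$ says exactly that \eqref{lattice} holds and $\pi_v(\lambda,c)\in\Sigma_{\bi(v)}$.

It remains to see that all exponents of $\Psi f$ lie in $L$. For a half-edge $a$ of $e$ and $s\in T$, replacing $p_a$ by $p_as$ amounts to a translation of $t_e$ which multiplies each $t^\lambda$ by $s^{\lambda_a}$. The gauge transformation by $s$ at $v$ replaces $(u,1,\dot w_0)$ by
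\[
(sus^{-1}\cdot s,\ \ 1\cdot s,\ \ \dot w_0\cdot\dot w_0^{-1}s\dot w_0).
\]
So it multiplies $t^\lambda z^c$ by $s^\nu$, where $\nu$ is the right side of \eqref{lattice} minus the left side. Since $f$ is invariant, $\nu=0$ for every monomial of $\Psi f$.
\end{proof}

\section{Cones from the Frobenius trace}\label{step2}

Fix $\bi\in R(w_0)$. We write $\one$ for a vector all of whose entries are $1$, and put $\delta=(\one,2\cdot\one)\in\Z^N\times\Z^{2r}$. This section proves the following.

\begin{theorem}\label{cone}
There are finitely many integer linear forms $\ell$ on $\Z^{N+2r}$, each with $\ell(\delta)=1$, such that $\Sigma_{\bi}$ is the set of lattice points where all of them are nonnegative.
\end{theorem}

If $G$ is a torus there is nothing to prove, so we assume $N\geq1$.

\subsection{String parameters and leading terms}

The \emph{string parameters} of a nonzero vector $\xi=\xi_0$ in a finite dimensional $G$-module are defined recursively: $a_k$ is the largest integer for which $\xi_k=X_{i_k}^{a_k}\xi_{k-1}$ is nonzero. For $\xi\in V(\lambda)^*$ put $f_\xi(z)=\xi(u_{\bi}(z)b_\lambda)$. Theorem \ref{cone} needs the next lemma only for one vector. The general case serves to compare our cones with those of \cite{M}.

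\begin{lemma}\label{string}
If $\xi\in V(\lambda)^*$ is a nonzero vector of weight $\gamma$, then $\val(f_\xi)=c$, where
\begin{equation}\label{change}
c_k=a_k+\Big(\gamma+\sum_{j<k}a_j\alpha_{i_j}\Big)(H_{i_k}).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\neq0$ have weight $n$ in an $SL_2$-module, and let $a$ be maximal with $X^ax\neq0$. Then $a+n$ is maximal with $Y^{a+n}x\neq0$, and this vector is proportional to $\dot sX^ax$. Indeed, only the isotypic component of $x$ with the largest highest weight contributes, and it generates an irreducible module.

Put $\sigma_k=\dot s_{i_1}\cdots\dot s_{i_k}$ and $\zeta_k=\sigma_k\xi_k$. Apply this observation to $\xi_{k-1}$ and conjugate by $\sigma_{k-1}$. We find that the number $c_k$ in \eqref{change} is maximal with $Y_{\beta_k}^{c_k}\zeta_{k-1}\neq0$, and that this vector is proportional to $\zeta_k$.

The first $k$ factors of $u_{\bi}(z)$ parametrize the unipotent group $U_k=U_-\cap\sigma_kU_+\sigma_k^{-1}$. The subgroup $U_{k-1}$ has codimension one in $U_k$, so it is normal in $U_k$. Left multiplication by $y_{\beta_k}(s)$ therefore adds $s$ to $z_k$ and fixes $z_{k+1},\ldots,z_N$. Hence, whenever $f_\zeta$ involves only $z_k,\ldots,z_N$, applying $Y_{\beta_k}$ to $\zeta$ applies $-\partial/\partial z_k$ to $f_\zeta$. The map $\zeta\mapsto f_\zeta$ is injective by (R3). By induction on $k$, the polynomial $f_{\zeta_{k-1}}$ involves only $z_k,\ldots,z_N$, has degree $c_k$ in $z_k$, and has leading coefficient proportional to $f_{\zeta_k}$.
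\end{proof}

The set $\Sigma_{\bi}$ depends only on the root system, so we may assume here that $\rho\in\Lambda$. Let $\xi$ be a highest weight vector of $V(\rho)^*\cong V(\rho)$, and put $D=f_\xi$. The string parameters of $\xi$ vanish, so $\val(D)=\one$. The polynomial $D$ is homogeneous, and $d_j(D)\leq1$ for all $j$ because $Y_i^2$ kills both $b_\rho$ and $\xi$. Thus
\begin{equation}\label{ones}
(\one,\one)\in\Sigma_{\bi}.
\end{equation}

Now apply (R2) to an ordering with $\alpha_i$ last, or first. This shows that each $d_j$ is the degree in one variable of another coordinate system. In other words, there are automorphisms $\theta_j$ of $\Q[z_1,\ldots,z_N]$ such that
\begin{equation}\label{theta}
d_j(f)=\deg_{z_1}\theta_j(f).
\end{equation}
The rest of the proof uses only \eqref{ones}, \eqref{theta}, and the fact that each weight has finitely many monomials.

\subsection{Reduction modulo $p$}

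Let $p$ be a prime which divides no denominator in any $\theta_j^{\pm1}$. Then \eqref{theta} defines $d_j$ on $P=\F_p[z_1,\ldots,z_N]$, which we grade by giving $z_k$ the weight $\beta_k$. Let $\Sigma_p$ be the set obtained from Definition \ref{sigma} with $\F_p$ in place of $\C$, and put $\Sigma_0=\Sigma_{\bi}$. All these sets are closed under addition, because $\val$ and the $d_j$ are additive on products.

\begin{lemma}\label{transfer}
Fix $x\in\Z^{N+2r}$. For all sufficiently large $p$, we have $x\in\Sigma_p$ if and only if $x\in\Sigma_0$.
\end{lemma}

\begin{proof}
Let $x=(c,m)$; we may assume $c\geq0$. We seek $f=z^c+\sum a_bz^b$, where $b$ runs over the finitely many exponents $b\prec c$ of the same weight as $c$. The conditions $d_j(f)\leq m_j$ form a finite system of linear equations in the $a_b$ with rational coefficients. Its solvability is decided by the ranks of two rational matrices. These ranks are the same over $\C$ and over $\F_p$ for large $p$.
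\end{proof}

\begin{lemma}\label{divide}
If $x\in\Z^{N+2r}$ and $px+(p-1)\delta\in\Sigma_p$, then $x\in\Sigma_p$.
\end{lemma}

\begin{proof}
The \emph{Frobenius trace} is the linear map $\tau:P\to P$ which sends $z^{pb+(p-1)\one}$ to $z^b$ and kills all other monomials. We first recall why it is independent of coordinates up to a scalar (compare \cite[\S1.3]{BK}).

Consider the additive maps $\psi:P\to P$ with $\psi(f^pf')=f\psi(f')$; the trace is one of them. The monomials $z^b$ with $0\leq b_k<p$ are a basis of $P$ over its subring of $p$-th powers. For two such exponents, $\tau(z^{(p-1)\one-b}z^{b'})$ is $1$ if $b=b'$ and $0$ otherwise. So every $\psi$ equals $\tau(a\,\cdot\,)$ for a unique $a\in P$, namely $a=\sum_b\psi(z^b)^pz^{(p-1)\one-b}$. For an automorphism $\theta$ of $P$, write $\theta\tau\theta^{-1}=\tau(a\,\cdot\,)$ and $\theta^{-1}\tau\theta=\tau(a'\,\cdot\,)$. Then $\tau=\tau(a\theta(a')\,\cdot\,)$, so $a\theta(a')=1$. Hence $a\in\F_p^\times$ and $\theta\tau=a\tau\theta$.

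Clearly $p\deg_{z_1}(\tau F)+p-1\leq\deg_{z_1}F$ for all $F\in P$. Applying this to $\theta_jF$ gives
\[
p\,d_j(\tau F)+p-1\leq d_j(F).
\]
Now let $x=(c,m)$, and take a homogeneous $F$ with $\val(F)=pc+(p-1)\one$ and $d_j(F)\leq pm_j+2(p-1)$. Then $c\geq0$ and $\tau F$ is homogeneous. We have $\val(\tau F)=c$, since $b\mapsto pb+(p-1)\one$ preserves the order. Finally $d_j(\tau F)\leq m_j+(p-1)/p$, and so $d_j(\tau F)\leq m_j$.
\end{proof}

\subsection{Sublinear functions with integer values}

Call $h:\Z^M\to\Z$ \emph{sublinear} if $h(x+y)\leq h(x)+h(y)$ and $h(nx)=nh(x)$ for all integers $n\geq0$. Such a function satisfies $h(x)+h(-x)\geq0$. For seminorms the next lemma is Thurston's \cite{Th}; see \cite{dlS} for another short proof.

\begin{lemma}\label{thurston}
A sublinear function $h:\Z^M\to\Z$ is the maximum of finitely many integer linear forms.
\end{lemma}

\begin{proof}
Let $\epsilon_1,\ldots,\epsilon_M$ be the standard basis. An integer form $\ell\leq h$ satisfies $-h(-\epsilon_k)\leq\ell(\epsilon_k)\leq h(\epsilon_k)$, so there are finitely many. Given $x$, we must find one with $\ell(x)=h(x)$.

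For each $y$, the integers $h(y+nx)-nh(x)$, $n\geq0$, are nonincreasing and bounded below by $-h(-y)$. Let $h_x(y)$ be their eventual value. Then $h_x$ is sublinear, $h_x\leq h$, and $h_x(\pm x)=\pm h(x)$. Any sublinear $h'\leq h_x$ has the same values at $\pm x$, since $h'(x)+h'(-x)\geq0$.

Perform this operation successively in the directions $x,\epsilon_1,\ldots,\epsilon_M$. The result is a sublinear $\ell\leq h$ with $\ell(x)=h(x)$ and $\ell(-\epsilon_k)=-\ell(\epsilon_k)$ for all $k$. Subadditivity gives $\ell(y)\leq\sum y_k\ell(\epsilon_k)$ for all $y$. The same inequality for $-y$ forces equality, so $\ell$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $p$ be $0$ or a sufficiently large prime. By \eqref{ones} and Lemma \ref{transfer}, in characteristic $p$ there is a homogeneous $D$ with $\val(D)=\one$ and all $d_j(D)\leq1$. In particular $\delta\in\Sigma_p$. For $x=(c,m)$ define
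\[
h_p(x)=\min\{n\in\Z\mid x+n\delta\in\Sigma_p\}.
\]
The set on the right is bounded below, because $c+n\one$ must be nonnegative. To see that it is nonempty, choose $n_0$ with $c+n_0\one\geq0$. For $n\geq n_0$, the polynomial $z^{c+n_0\one}D^{n-n_0}$ has leading exponent $c+n\one$. Its degrees $d_j$ are at most $n$ plus a constant, hence at most $m_j+2n$ for large $n$.

Since $\Sigma_p$ is a semigroup containing $\delta$, the function $h_p$ is subadditive, and
\begin{equation}\label{member}
x+n\delta\in\Sigma_p\iff n\geq h_p(x).
\end{equation}
Also $h_p(0)=0$, and so $h_p(\pm\delta)=\mp1$.

Let $p$ be prime. The point $y=x+(h_p(x)-1)\delta$ is not in $\Sigma_p$. By Lemma \ref{divide}, neither is $py+(p-1)\delta=px+(ph_p(x)-1)\delta$. So $h_p(px)\geq ph_p(x)$. For $1\leq n\leq p$ we obtain
\[
ph_p(x)\leq h_p(px)\leq h_p(nx)+(p-n)h_p(x)\leq ph_p(x),
\]
and therefore $h_p(nx)=nh_p(x)$.

By \eqref{member}, each value of $h_0$ is determined by the membership of two points in $\Sigma_0$. Given $x$ and $n\geq1$, Lemma \ref{transfer} thus provides a prime $p\geq n$ for which $h_p$ and $h_0$ agree at $x$ and at $nx$. Hence $h_0(nx)=nh_0(x)$, and $h_0$ is sublinear.

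By Lemma \ref{thurston}, $-h_0$ is the minimum of finitely many integer forms $\ell$. Evaluating $\ell\geq-h_0$ at $\pm\delta$ gives $\ell(\delta)=1$. By \eqref{member}, $\Sigma_0=\{x\mid h_0(x)\leq0\}$ is the set where all the $\ell$ are nonnegative.
\end{proof}

\section{Proof of Theorems \ref{character}, \ref{configuration} and \ref{CM}}\label{laststep}

\subsection{The polyhedra}

\begin{proof}[Proof of Theorem \ref{character}]
Let $C_{\bi}(\Gamma)\subset L\otimes\R$ be the cone defined by the inequalities $\ell\circ\pi_v\geq0$, where $v\in V^o$ and $\ell$ runs over the forms given by Theorem \ref{cone} for $\bi(v)$. By Proposition \ref{values}, the values of $\val_{\bi,\Gamma}$ are exactly its lattice points. The cone is rational, so they span it.

The point with $\lambda_e=2\rho$ for all $e$ and $c_v=\one$ for all $v$ satisfies \eqref{lattice}, and every $\pi_v$ sends it to $\delta$. All the inequalities are strict there, so $\dim C_{\bi}(\Gamma)=\operatorname{rank}L$. By (V3) this is at most $\dim A_\Gamma$. The embedding $A_\Gamma\subset\C[L]$ gives the reverse inequality. So the valuation has maximal rank.
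\end{proof}

\begin{proof}[Proof of Theorem \ref{configuration}]
The same proof, with $\Gamma=\tree$, treats $\C[P_n(G)]=A_\tree$. The degree $m$ part of $\C[P_{\vec\lambda}(G)]$ is the sum of the spaces $A_\mu\subset A_\tree$ for which $\mu$ equals $m\vec\lambda$ on the leaf edges. Give an element with top homogeneous component $f_m$ the value $(m,\val_{\bi,\tree}(f_m))$. This is a valuation. By \eqref{expansion}, its values are the lattice points of the rational polyhedral cone
\[
\{(m,x)\in\R_{\geq0}\times C_{\bi}(\tree)\mid x\text{ has leaf edge labels }m\vec\lambda\}.
\]
By (V1), the lattice points at height $m$ index a basis of the degree $m$ part. So the ring has the same Hilbert function as the semigroup algebra of the cone, and the valuation has maximal rank. The slice at height $0$ is a rational cone with just one lattice point, so it is $\{0\}$. The slice $C_{\bi}(\tree,\vec\lambda^*)$ at height $1$ is therefore bounded.
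\end{proof}

\subsection{String coordinates}\label{same}

Let $\lambda_1,\lambda_2,\lambda_3$ be dominant, and put $(\lambda,\mu,\eta)=(\lambda_1^*,\lambda_2^*,\lambda_3^*)$. By \eqref{restrict}, $W(\lambda_1,\lambda_2,\lambda_3)$ consists of the $f_\xi$ for which $\xi\in V(\lambda_1)^*\cong V(\lambda)$ has weight $\mu^*-\eta$ and is killed by all $Y_i^{\mu^*(H_i)+1}$. By the $SL_2$ observation in Lemma \ref{string}, the last condition says that all $X_i^{\eta(H_i)+1}$ kill $\xi$. These vectors form the space denoted $V_{\eta,\mu^*-\eta}(\lambda)$ in \cite[\S5]{M}.

The value semigroup in \cite[\S6]{M} consists of the dominant edge labellings together with, at each vertex, the string parameters of a nonzero vector in this space. By Lemma \ref{string}, it is carried onto $S_\Gamma$ by dualizing the labels and applying \eqref{change} at each vertex, with $\gamma=\lambda_{v2}-\lambda_{v3}^*$. The map \eqref{change} is linear in $(\gamma,a)$ with integer coefficients, and unitriangular in $a$. So this is a lattice automorphism identifying our polyhedra with Manon's.

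\subsection{The Cohen-Macaulay property}

\begin{proof}[Proof of Theorem \ref{CM}]
We give the usual degeneration argument. Let $A$ be one of the three algebras and $S$ its value semigroup. By Gordan's lemma, $S$ is generated by the values of finitely many elements $f_k$, which we may take to lie in single summands $A_\lambda$. For each $s\in S$ choose a monomial in the $f_k$ with value $s$. These monomials are a basis of $A$. Indeed, by \eqref{expansion}, repeatedly cancelling leading terms from an element of $A_\lambda$ only meets values whose labels are dominant and at most $\lambda$ in the dominance order on each edge. There are finitely many such values (in a given degree, in the projective case).

Give the variables $z_{v,k}$ positive integer degrees, and give $t_e^\mu$ the degree $a\mu(H)$, where $H$ is the sum of the positive coroots. Choose the former degrees first and then a large integer $a$, so that the leading term of each $\Psi f_k$ is its only term of top degree. This gives a filtration of $A$ by nonnegative integers with associated graded algebra $\C[S]$. That algebra is Cohen-Macaulay by Hochster's theorem on normal affine semigroups \cite[Theorem 6.3.5]{BH}. The Rees algebra $\mathcal{R}\subset A[\hbar]$ is a finitely generated, nonnegatively graded domain with $\deg\hbar=1$ and $\mathcal{R}/\hbar\mathcal{R}=\C[S]$. So $\mathcal{R}$ is Cohen-Macaulay, and hence so are $\mathcal{R}[\hbar^{-1}]=A[\hbar^{\pm1}]$ and $A$.
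\end{proof}

\section{Examples}

\subsection{$SL_2$}

Here $N=r=1$, $D=z$, and $d_1=d_2$ is the ordinary degree. Thus $\delta=(1,2,2)$ and
\[
h_0(c,m_1,m_2)=\max(-c,\ c-m_1,\ c-m_2).
\]
Equation \eqref{lattice} reads $2c=\lambda_1+\lambda_2-\lambda_3$. So $S_\Gamma$ consists of the edge labellings for which the three labels at each vertex have even sum and satisfy the triangle inequalities.

\subsection{$SL_3$}

For $\bi=(1,2,1)$, the coordinates $z_1,z_2,z_3$ are the entries $u_{21},u_{31},u_{32}$ of a lower unitriangular matrix. Put $q=z_1z_3-z_2$, so that $D=z_2q$ up to a scalar. Then $d_3$ and $d_2$ are the degrees in $z_1$ and $z_3$ in the coordinates $(z_1,z_2,z_3)$. Likewise $d_1$ and $d_4$ are the degrees in $z_1$ and $z_3$ in the coordinates $(z_1,q,z_3)$. For $c\geq0$, the product
\[
z_1^{c_1-k}z_2^{c_2}z_3^{c_3-k}q^k,\qquad k=\min(c_1,c_3),
\]
has leading exponent $c$. These products have distinct leading monomials in both coordinate systems, whether $z_1$ or $z_3$ is compared first. So each $d_j$ of a linear combination of them is the largest $d_j$ of its terms. It follows that $\Sigma_{\bi}$ is given by
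\begin{gather*}
c_1,c_2,c_3\geq0,\qquad m_2\geq c_3,\qquad m_3\geq c_1,\\
m_1\geq c_2,\qquad m_1\geq c_1+c_2-c_3,\qquad m_4\geq c_2,\qquad m_4\geq c_2+c_3-c_1.
\end{gather*}
At $\delta$, the two sides of each of these nine inequalities differ by $1$, in agreement with Theorem \ref{cone}.

\end{document}
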